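\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\bbp{\mathbb{P}}
\def\bbx{\mathbb{X}}
\def\bbh{\mathbb{H}}
\def\calf{\mathcal{F}}
\def\calg{\mathcal{G}}
\def\calh{\mathcal{H}}
\def\calk{\mathcal{K}}
\def\caln{\mathcal{N}}
\def\calp{\mathcal{P}}
\def\cals{\mathcal{S}}
\def\calu{\mathcal{U}}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}
\def\ve{\varepsilon}
\def\ol{\overline}
\def\wt{\widetilde}

\begin{document}

\begin{center}
{\Large\bf Optimal bilinear control of mass-(sub)critical stochastic
Schr\"odinger equations: a short proof}
\end{center}
\begin{center}
Claude\\
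Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
\noindent{\small{\bf Abstract.}
We give a short proof of D.~Zhang's theorem on the bilinear control of
stochastic nonlinear Schr\"odinger equations with $L^2$ initial data, in the
mass-subcritical and the defocusing mass-critical case. The theorem provides a
relaxed control that attains the value of the original problem and satisfies the
first order optimality condition. We use the weak topology on controls, so that
no temporal regularity of solutions is needed. We choose the optimal law to be an
extreme point, so that martingale representation holds and the dual backward
equation can be solved by an explicit formula. The potentials need only be
bounded and the targets square integrable.}
\end{quote}

\section{Introduction}\label{Sec-Intro}

The subject of this paper is the control system
\begin{equation}\label{equa-x}
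\begin{aligned}
 i\,dX&=\big(\Delta X+\lambda|X|^{\alpha-1}X-i\mu X+f(u)X\big)\,dt+iX\,dW,\\
 X(0)&=X_0\in L^2(\R^d),
\end{aligned}
\end{equation}
posed on $[0,T]\times\R^d$, with $d\ge1$ and $0<T<\infty$. The control $u(t)$
takes values in a nonempty compact convex set $K\subset\R^m$. It acts through the
potential $f(u)=V_0+u\cdot V$, where $V=(V_1,\dots,V_m)$. The noise and its
Stratonovich correction are
\[
 W=\sum_{k=1}^N\mu_ke_k\beta_k,\qquad \mu=\frac12\sum_{k=1}^N|\mu_k|^2e_k^2,
\]
with $\mu_k$ purely imaginary and $e_k$ real. Here $\beta=(\beta_1,\dots,\beta_N)$
is a standard Brownian motion on $(\Omega,\calf,\bbp)$, and $(\calf_t)$ is its
augmented natural filtration. One thinks of $X$ as a wave function and of $u$ as
the amplitude of an applied field. The aim is to track random targets at a
quadratic cost in $u$.

For deterministic Schr\"odinger equations such problems are studied, for example,
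in \cite{HMMS13,IK07}. For \eqref{equa-x} with constant $e_k$, Barbu, R\"ockner
and Zhang \cite{BRZ18} obtained a relaxed optimal control and its first order
condition when $2\le\alpha<1+\frac4d$, $d\le3$, and the data lie in $H^1$. Zhang
\cite{Z20} reached $L^2$ data, all subcritical exponents and the defocusing
critical exponent.

Both proofs construct a minimizing sequence that is tight in a strong topology.
The sequence comes from Ekeland's principle, its terms are identified by
subdifferential calculus, and tightness is deduced from time regularity of the
forward and backward solutions. In \cite{Z20} this regularity rests on local
smoothing and on spaces of type $U^2$ and $V^2$. The backward equation is solved
by truncation, duality and weak limits.

We prove the main theorem of \cite{Z20} without these tools. The argument has
three steps.
\begin{enumerate}
\item After the rescaling $v=e^{-W}X$, the state is a continuous function of the
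control path in the \emph{weak} topology. The control paths form a compact set in
that topology, so an optimal joint law of $(\beta,u)$ exists. A finite backward
induction shows that its cost is the original infimum.
\item The cost is affine in the law, so the optimal law may be taken extreme.
Under an extreme law, every square integrable martingale is a stochastic integral
against $\beta$, although the filtration may be larger than that of $\beta$.
\item The rescaled backward solution is the conditional expectation of a pathwise
adjoint state. One convex variation of the optimal control then gives the first
order condition.
\end{enumerate}
The analytic input consists of one Strichartz estimate and the global bounds of
Tsutsumi \cite{T87} and Dodson \cite{D12,D16a,D16b} for the deterministic equation
without potential. Dodson's theorem is also the starting point of \cite{Z20} in
the critical case. No result of \cite{BRZ18,Z20} is used in the proofs.

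The individual ideas have a history. The rescaling is taken from
\cite{BRZ14,BRZ18}, and the comparison with the unperturbed equation is of the
kind used in \cite{TVZ07,Z20}. Weak continuity of bilinear systems goes back to
Ball, Marsden and Slemrod \cite{BMS82}; see \cite{CT18} for nonlinear
Schr\"odinger equations. Minimization over laws is the compactification method of
\cite{EHJ87,HL90}. Equality of relaxed and original values is a known phenomenon,
surveyed in \cite{BL18}. The link between extremality and representation is due
to Jacod and Yor \cite{JY77}, and writing the adjoint process as a conditional
expectation is classical in finite dimensions \cite{B82}. Our contribution is to
combine these ideas for \eqref{equa-x}. We prove each in the form needed.

\paragraph{Notations.}
We write $L^r=L^r(\R^d;\mathbb C)$ and treat $L^2$ as a \emph{real} Hilbert space,
with $(\phi,\psi)=\Re\int\phi\ol\psi\,dx$. The same bracket denotes the pairing of
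$L^{p'}$ with $L^p$, where throughout
\[
 p=\alpha+1,\qquad p'=p/\alpha,\qquad \kappa=\min\{1,\alpha-1\}.
\]
For a compact interval $I\subset[0,T]$ let
\[
 \cals(I)=C(I;L^2)\cap L^p(I\times\R^d),\qquad
 \caln(I)=L^1(I;L^2)+L^{p'}(I\times\R^d),
\]
with their usual norms. We omit $I$ when $I=[0,T]$. Put $F(z)=|z|^{\alpha-1}z$.
Its real differential is $F'(z)w=h_1(z)w+h_2(z)\ol w$, where
\[
 h_1(z)=\tfrac{\alpha+1}2|z|^{\alpha-1},\qquad
 h_2(z)=\tfrac{\alpha-1}2|z|^{\alpha-3}z^2,\qquad h_2(0)=0.
\]
Constants $C$ are deterministic and independent of the control and the targets.

\section{Formulation of main results}\label{Sec-Main}

The following hypothesis is in force throughout.
\begin{enumerate}
\item[(H)] Either $\lambda=\pm1$ and $1<\alpha<1+\frac4d$, or $\lambda=-1$ and
$\alpha=1+\frac4d$. The functions $V_0,\dots,V_m$ are real and belong to
$L^\infty$. The $e_k$ are constants.
\end{enumerate}
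By Sobolev embedding, $\caln\subset L^1(0,T;H^{-1})$. All equations below are
understood in integrated form in $H^{-2}$.

A \emph{basis} is a probability space with a filtration on $[0,T]$ satisfying the
usual conditions, together with an $N$-dimensional Brownian motion for that
filtration. A \emph{control} is a measurable adapted $K$-valued process. Processes
defined only $dt\otimes d\bbp$-a.e.\ are taken in a predictable version.

\begin{definition}\label{Def-Sol}
A solution of \eqref{equa-x} is an adapted process with paths in $\cals$ that
satisfies \eqref{equa-x} in the It\^o sense, almost surely for all $t\in[0,T]$.
\end{definition}

\begin{theorem}\label{Thm-X}
On any basis and for any control $u$, equation \eqref{equa-x} has a unique
solution $X^u$. Almost surely, $|X^u(t)|_{L^2}=|X_0|_{L^2}$ for all $t$, and
$\|X^u\|_{\cals}\le C$.
\end{theorem}

Fix $\gamma_1\ge0$ and $\gamma_2>0$. The \emph{targets} are an
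$\calf_T$-measurable $\bbx_T\in L^2(\Omega;L^2)$ and an adapted
$\bbx\in L^2(\Omega\times(0,T);L^2)$. Let $\calu_{ad}$ be the set of controls on
the original, Brownian, basis. The problem is
\begin{enumerate}
\item[(P)] Minimize over $u\in\calu_{ad}$ the functional
\[
 \Phi(u)=\E\Big(|X^u(T)-\bbx_T|_{L^2}^2+\gamma_1\int_0^T|X^u-\bbx|_{L^2}^2\,dt
 +\gamma_2\int_0^T|u|^2\,dt\Big).
\]
\end{enumerate}

\begin{definition}[\cite{BRZ18,Z20}]\label{Def-Relax}
An \emph{admissible system} consists of a basis
$(\Omega^*,\calf^*,\bbp^*,(\calf^*_t),\beta^*)$, targets $\bbx_T^*,\bbx^*$ on it
such that $(\bbx_T^*,\bbx^*,\beta^*)$ has the law of $(\bbx_T,\bbx,\beta)$, a
control $u^*$, and the corresponding solution $X^*$ of \eqref{equa-x}. Its cost
$\Phi^*(u^*)$ is defined as in (P). It is a \emph{relaxed solution} of (P) if
$\Phi^*(u^*)\le\inf_{\calu_{ad}}\Phi$.
\end{definition}

The optimality condition involves the dual backward equation
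\begin{equation}\label{equa-back}
\begin{aligned}
 dY={}&\big(-i\Delta Y-i\lambda h_1(X^u)Y+i\lambda h_2(X^u)\ol Y+\mu Y-if(u)Y\big)\,dt\\
 &+\gamma_1(X^u-\bbx)\,dt-\sum_{k=1}^N\ol{\mu_k}e_kZ_k\,dt+\sum_{k=1}^NZ_k\,d\beta_k,\\
 Y(T)={}&-(X^u(T)-\bbx_T).
\end{aligned}
\end{equation}
In a solution $(Y,Z)$ we require that $Y$ be adapted, with paths in $\cals$ and
$\E\sup_t|Y(t)|_{L^2}^2<\infty$, and that each $Z_k$ be a predictable element of
$L^2(\Omega\times(0,T);L^2)$.

A basis has the \emph{representation property} if every real square integrable
random variable, measurable at time $T$, equals $c+\int_0^TH\cdot d\beta$ for a
constant $c$ and a predictable $H$ with $\E\int_0^T|H|^2dt<\infty$.

\begin{theorem}\label{Thm-Back}
On a basis with the representation property, \eqref{equa-back} has a unique
solution for every control and all targets.
\end{theorem}

We can now state the main result.

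\begin{theorem}\label{Thm-Control}
Assume {\rm(H)}. For every $X_0\in L^2$ and all targets $\bbx_T,\bbx$, Problem
{\rm(P)} has a relaxed solution such that
\begin{equation}\label{value}
 \Phi^*(u^*)=\inf\{\Phi(u):u\in\calu_{ad}\}.
\end{equation}
Its basis has the representation property. Moreover, $\bbp^*$-a.s.,
\begin{equation}\label{char}
 u^*(t)=P_K\Big(\frac1{\gamma_2}\Im\int_{\R^d}V(x)X^*(t,x)\ol{Y^*}(t,x)\,dx\Big)
 \quad\text{for all }t\in[0,T].
\end{equation}
Here $P_K$ is the projection onto $K$, and $(Y^*,Z^*)$ is the unique solution of
\eqref{equa-back} for the starred system.
\end{theorem}

\begin{remark}
Theorem \ref{Thm-Control} contains the main theorem of \cite{Z20}, which is
Theorem 2.11 in the arXiv version of February 2019. That theorem assumes in
addition that $V_1,\dots,V_m$ are smooth with decaying derivatives, and that the
targets have a moment of order $2+\nu$ for some $\nu>0$. The forward and backward
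solutions considered there lie in our uniqueness classes, so they agree with ours.
We do not revisit the other results of \cite{Z20}, such as the estimates for
nonconstant $e_k$ or the problem with a penalty on $u'$.
\end{remark}

\begin{remark}
Equation \eqref{equa-back} contains no martingale orthogonal to $\beta$. Its
solvability in the filtration of a relaxed solution therefore needs an argument,
and this is why we select an extreme law. We do not claim that $u^*$ is a function
of $\beta^*$. In continuous time, extreme laws need not have this property
\cite{BL18}.
\end{remark}

Section \ref{Sec-Pre} collects the deterministic tools. Theorems \ref{Thm-X},
\ref{Thm-Back} and \ref{Thm-Control} are proved in Sections \ref{Sec-Contr},
\ref{Sec-Back} and \ref{Sec-Proof}, respectively. The Appendix contains the
Jacod--Yor argument.

\section{Preliminaries}\label{Sec-Pre}

\subsection{Strichartz estimates and linear equations}

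\begin{theorem}[Strichartz; see {\cite[Theorem 2.3.3]{C03}}]\label{Thm-Stri}
Let $s\in I$, $\phi_0\in L^2$ and $g\in\caln(I)$. The problem
$\partial_t\phi=-i\Delta\phi+g$, $\phi(s)=\phi_0$, has a unique solution in
$\cals(I)$. It is given by Duhamel's formula, and
\begin{equation}\label{Stri}
 \|\phi\|_{\cals(I)}\le C\big(|\phi_0|_{L^2}+\|g\|_{\caln(I)}\big),
\end{equation}
with $C$ depending only on $d,\alpha,T$.
\end{theorem}

Indeed, the admissible time exponent for $L^p$ is $q=\frac{4p}{d(p-2)}$, and
$q\ge p>2$ by (H). So \eqref{Stri} follows from the usual non-endpoint estimates
and H\"older's inequality in time.

If $\phi_j\in\cals(I)$ and $\partial_t\phi_j=-i\Delta\phi_j+g_j$ with
$g_j\in\caln(I)$, $j=1,2$, then for $s,t\in I$
\begin{equation}\label{dual}
 (\phi_1,\phi_2)\Big|_s^t=\int_s^t\big((g_1,\phi_2)+(\phi_1,g_2)\big)\,dr .
\end{equation}
This is clear for smooth, rapidly decaying data and sources. It extends by
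density, using \eqref{Stri}.

\begin{lemma}\label{Lem-Lin}
Let $B(t,x)$ be a measurable family of real-linear maps of $\mathbb C$ with
\[
 |B|\le\Lambda(1+|b|^{\alpha-1}),\qquad \|b\|_{L^p(I\times\R^d)}\le\Lambda .
\]
For $s\in I$, $\phi_0\in L^2$ and $g\in\caln(I)$, the problem
\[
 \partial_t\phi=-i\Delta\phi+B\phi+g,\qquad \phi(s)=\phi_0,
\]
has a unique solution in $\cals(I)$. It satisfies \eqref{Stri} with a constant
depending only on $\Lambda,d,\alpha,T$.
\end{lemma}

\begin{proof}
On a subinterval $I'$, H\"older's inequality gives
\begin{equation}\label{Bphi}
 \|B\phi\|_{\caln(I')}\le
 \Lambda\big(|I'|+\|b\|_{L^p(I'\times\R^d)}^{\alpha-1}\big)\|\phi\|_{\cals(I')}.
\end{equation}
Split $I$ into intervals on which the factor in front of $\|\phi\|_{\cals(I')}$ is
at most $1/(2C)$, with $C$ from \eqref{Stri}. Their number can be bounded in terms
of $\Lambda,d,\alpha,T$. On each of them the Duhamel map is a $\frac12$-contraction.
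Solve successively, moving away from $s$ in both directions.
\end{proof}

\subsection{The nonlinearity and the unperturbed equation}

For $z,z'\in\mathbb C$,
\begin{equation}\label{diffF}
\begin{gathered}
 F(z')-F(z)=D(z,z')(z'-z),\qquad D(z,z'):=\int_0^1F'(z+\theta(z'-z))\,d\theta,\\
 |D(z,z')|\le\alpha(|z|+|z'|)^{\alpha-1}.
\end{gathered}
\end{equation}
Since $F'$ is homogeneous of degree $\alpha-1$ and smooth away from $0$,
\[
 |F'(z')-F'(z)|\le C|z'-z|^\kappa(|z|+|z'|)^{\alpha-1-\kappa}.
\]
This is immediate if $|z'-z|\ge\frac14(|z|+|z'|)$, and follows from the mean value
theorem otherwise. Hence, for $v,v'$ in a bounded subset of $\cals$, H\"older's
inequality yields
\begin{equation}\label{HolderF}
 \|(F'(v')-F'(v))\phi\|_{\caln}\le C\|v'-v\|_{\cals}^\kappa\|\phi\|_{\cals}.
\end{equation}

\begin{theorem}[Tsutsumi \cite{T87}, Dodson \cite{D12,D16a,D16b}]\label{Thm-NLS}
Let $\lambda,\alpha$ be as in {\rm(H)}. For each $r>0$ there is $B_0=B_0(r,T)$
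such that, whenever $|w_0|_{L^2}\le r$, the problem
\[
 \partial_tw=-i\Delta w-i\lambda F(w),\qquad w(0)=w_0,
\]
has a solution $w\in\cals$ with $\|w\|_{\cals}\le B_0$.
\end{theorem}

The subcritical case is Tsutsumi's theorem; see also \cite[Section 4.6]{C03}. The
critical case is Dodson's bound on the $L^{2+4/d}_{t,x}$ norm in terms of the mass.

\section{The controlled equations}\label{Sec-Contr}

Let $\calk=L^2(0,T;K)$, with the weak topology of $L^2(0,T;\R^m)$. The map
$u\mapsto\int_0^\cdot u\,ds$ is a homeomorphism of $\calk$ onto a compact subset
of $C([0,T];\R^m)$. By separability, the weak and the norm topology of $\calk$
have the same Borel sets. For $u\in\calk$ consider the deterministic equation
\begin{equation}\label{equa-v}
 \partial_tv=-i\Delta v-i\lambda F(v)-if(u)v,\qquad v(0)=X_0.
\end{equation}

\subsection{Global well-posedness}

\begin{proposition}\label{Prop-v}
Equation \eqref{equa-v} has a unique solution $v^u\in\cals$. It conserves the
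$L^2$ norm, and $\sup_{u\in\calk}\|v^u\|_{\cals}<\infty$. Its restriction to
$[0,t]$ depends only on $u|_{[0,t]}$.
\end{proposition}

\begin{proof}
By \eqref{diffF}, the difference of two solutions solves a homogeneous equation
covered by Lemma \ref{Lem-Lin}. This gives uniqueness on every interval, and so
the last assertion. Conservation follows from \eqref{dual} with $\phi_1=\phi_2=v$.

For local existence from a value $v_0$ at time $s$, let
$\ell(t)=e^{-i(t-s)\Delta}v_0$, and take $I=[s,s']$ so short that
$\|\ell\|_{L^p(I\times\R^d)}\le\eta$. On the ball $\|v-\ell\|_{\cals(I)}\le\eta$,
the Duhamel map has Lipschitz constant at most $C(\eta^{\alpha-1}+|I|)$. It moves
$\ell$ by at most $C(\eta^\alpha+|I|\,|v_0|_{L^2})$. Taking first $\eta$ and then
$|I|$ small makes it a contraction of the ball.

Let $v$ be the maximal solution, defined up to a time $T^*\le T$. For $s<T^*$, let
$w$ be the solution from Theorem \ref{Thm-NLS} started at $w(s)=v(s)$. By
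conservation, its bound $B_0$ is independent of $s$ and $u$. The difference
$z=v-w$ satisfies
\[
 \partial_tz=-i\Delta z-i\lambda D(w,v)z-if(u)v,\qquad z(s)=0.
\]
Let $I=[s,t]$ with $t<T^*$. If $\|z\|_{L^p(I\times\R^d)}\le1$, then Lemma
\ref{Lem-Lin} applies with $b=|v|+|w|$, whose norm is at most $2B_0+1$. It gives
\[
 \|z\|_{\cals(I)}\le C\|f(u)v\|_{L^1(I;L^2)}\le C_1|I|,
\]
with $C_1\ge1$ independent of $s$ and $u$. By continuity in $t$, it follows that
$\|z\|_{L^p(I\times\R^d)}\le\frac12$ whenever $|I|\le1/(2C_1)$. Summing over such
intervals bounds $\|v\|_{L^p((0,T^*)\times\R^d)}$ uniformly in $u$. Thus $F(v)$
and $f(u)v$ belong to $\caln([0,T^*])$, and $v\in\cals([0,T^*])$ by Theorem
\ref{Thm-Stri}. Local existence now forces $T^*=T$.
\end{proof}

\subsection{Stability with respect to controls}

\begin{proposition}\label{Prop-Sta}
For $u,u'\in\calk$ we have $\|v^{u'}-v^u\|_{\cals}\le C\|u'-u\|_{L^1(0,T)}$.
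Moreover, $u\mapsto v^u$ is continuous from $\calk$, with its weak topology, to
$\cals$.
\end{proposition}

\begin{proof}
The difference $z=v^{u'}-v^u$ solves
\[
 \partial_tz=-i\Delta z+Bz+g,\qquad z(0)=0,
\]
where $B=-i\lambda D(v^u,v^{u'})-if(u')$ and $g=-i(u'-u)\cdot Vv^u$. Lemma
\ref{Lem-Lin} applies with $\Lambda$ independent of $u,u'$, and gives the first
claim.

Put $\Gamma g(t)=\int_0^te^{-i(t-s)\Delta}g(s)\,ds$. Then $z-\Gamma g$ solves the
same equation with source $B\Gamma g$. Lemma \ref{Lem-Lin} and \eqref{Bphi} give
$\|z\|_{\cals}\le C\|\Gamma g\|_{\cals}$. It therefore suffices to show that
$\Gamma(a_nG)\to0$ in $\cals$ whenever $G\in L^1(0,T;L^2)$ and the real functions
$a_n$ are uniformly bounded and tend weakly to $0$.

The maps $G\mapsto\Gamma(a_nG)$ are uniformly bounded by \eqref{Stri}. So we may
take $G(s)=1_{[0,\tau]}(s)e^{-is\Delta}\chi$ with $\chi\in L^2$, since these
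functions span a dense subspace of $L^1(0,T;L^2)$. In that case
\[
 \Gamma(a_nG)(t)=\Big(\int_0^{t\wedge\tau}a_n\,ds\Big)e^{-it\Delta}\chi .
\]
The scalar factor tends to $0$ uniformly in $t$, and
$e^{-i\cdot\Delta}\chi\in\cals$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-X}]
The process $W$ is purely imaginary and independent of $x$, and
$de^{\pm W}=e^{\pm W}(\pm dW-\mu\,dt)$. By It\^o's product rule, an adapted $X$
with paths in $\cals$ solves \eqref{equa-x} if and only if $e^{-W}X$ solves
\eqref{equa-v} almost surely. The process $v^u$ is adapted, since $v^u(t)$ is a
continuous function of $u|_{[0,t]}$. Hence $X^u=e^Wv^u$, and Proposition
\ref{Prop-v} gives the bounds.
\end{proof}

Let $\bbh=L^2\times L^2(0,T;L^2)$. For $\Xi=(\xi_T,\xi)\in\bbh$ and $u\in\calk$
define
\[
 J(\Xi,u)=|v^u(T)-\xi_T|_{L^2}^2+\gamma_1\int_0^T|v^u-\xi|_{L^2}^2\,dt
 +\gamma_2\int_0^T|u|^2\,dt.
\]
Since $|e^W|=1$,
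\begin{equation}\label{Phi-J}
 \Phi(u)=\E J(\Xi,u),\qquad\text{where }\ \Xi=(e^{-W(T)}\bbx_T,\,e^{-W}\bbx).
\end{equation}
By Proposition \ref{Prop-Sta}, $J$ is lower semicontinuous on $\bbh\times\calk$.
It is continuous if $\calk$ carries the norm topology. Also,
\begin{equation}\label{J-bound}
\begin{gathered}
 0\le J(\Xi,u)\le C(1+\|\Xi\|_{\bbh}^2),\\
 |J(\Xi,u)-J(\Xi',u)|\le C(1+\|\Xi\|_{\bbh}+\|\Xi'\|_{\bbh})\|\Xi-\Xi'\|_{\bbh}.
\end{gathered}
\end{equation}

\section{The dual backward stochastic equations}\label{Sec-Back}

\subsection{The pathwise adjoint equation}

Fix $u\in\calk$ and $\Xi\in\bbh$, and write $v=v^u$. The multiplier
$L=\lambda F'(v)+f(u)$ is symmetric for the real scalar product. Set
\begin{equation}\label{def-A}
 Ay=-i\Delta y-L(iy)=-i\Delta y-i\lambda h_1(v)y+i\lambda h_2(v)\ol y-if(u)y .
\end{equation}
Lemma \ref{Lem-Lin} applies to $\partial_ty=Ay+g$, with a constant independent of
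$u$. In particular, the problem
\begin{equation}\label{equa-psi}
 \partial_t\psi=A\psi+\gamma_1(v-\xi),\qquad \psi(T)=\xi_T-v(T),
\end{equation}
has a unique solution in $\cals$, and $\|\psi\|_{\cals}\le C(1+\|\Xi\|_{\bbh})$.

\begin{proposition}\label{Prop-Deriv}
Let $w\in\calk$, $\wt u=w-u$ and $0<\ve<1$. Then
\[
 J(\Xi,u+\ve\wt u)-J(\Xi,u)
 =2\ve\int_0^T\wt u\cdot\Big(\gamma_2u-\Im\int Vv\ol\psi\,dx\Big)dt+r_\ve,
\]
where $|r_\ve|\le C\ve^{1+\kappa}(1+\|\Xi\|_{\bbh})$.
\end{proposition}

\begin{proof}
Let $z=v^{u+\ve\wt u}-v$. By Proposition \ref{Prop-Sta}, $\|z\|_{\cals}\le C\ve$.
We have $z(0)=0$ and
\begin{gather*}
 \partial_tz=-i\Delta z-iLz-i\ve\wt u\cdot Vv+g,\\
 g=-i\lambda\big(D(v,v+z)-F'(v)\big)z-i\ve\wt u\cdot Vz .
\end{gather*}
By \eqref{HolderF}, $\|g\|_{\caln}\le C\ve^{1+\kappa}$. Apply \eqref{dual} to $z$
and $\psi$. The terms containing $L$ cancel, because
$(-iLz,\psi)=(Lz,i\psi)=(z,L(i\psi))$. What remains is
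\begin{multline*}
 (z(T),v(T)-\xi_T)+\gamma_1\int_0^T(z,v-\xi)\,dt\\
 =-\ve\int_0^T\wt u\cdot\Im\int Vv\ol\psi\,dx\,dt-\int_0^T(g,\psi)\,dt .
\end{multline*}
The last integral is at most $\|g\|_{\caln}\|\psi\|_{\cals}$ in absolute value.
Now expand the three squares in $J$. The terms quadratic in $z$ and $\ve\wt u$ are
$O(\ve^2)$.
\end{proof}

We need two more pathwise objects. For $\chi\in L^2$, let $R(t)\chi$ solve
$\partial_ty=Ay$ with $y(0)=\chi$. Let $\pi$ solve
\[
 \partial_t\pi=A\pi+\gamma_1(v-\xi),\qquad \pi(0)=0.
\]
Lemma \ref{Lem-Lin} allows any initial time, so the real-linear operators $R(t)$
are invertible on $L^2$. It also gives
\begin{equation}\label{R-bound}
 \|R(\cdot)\chi\|_{\cals}+\sup_t|R(t)^{-1}\chi|_{L^2}\le C|\chi|_{L^2},\qquad
 \|\pi\|_{\cals}\le C(1+\|\Xi\|_{\bbh}).
\end{equation}

By \eqref{HolderF} and Proposition \ref{Prop-Sta}, the operator
$L:\cals\to\caln$ depends continuously on $u$ in the norm topologies. Applying
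Lemma \ref{Lem-Lin} to differences shows that $R(\cdot)\chi$ and $\pi$ are
continuous functions of $(u,\xi)$, with values in $\cals$. The identity
$R_1^{-1}-R_2^{-1}=R_1^{-1}(R_2-R_1)R_2^{-1}$ and \eqref{R-bound} then show that
$R(t)^{-1}\chi$ is continuous in $(t,u)$. At time $t$, all these objects depend
only on the restrictions of $u$ and $\xi$ to $[0,t]$. Consequently, when $u$ is a
control and $\xi$ is adapted, $R^{\pm1}\chi$ and $\pi$ are continuous adapted
processes.

\subsection{Proof of Theorem \ref{Thm-Back}}

Fix a basis, a control and targets, and let $\Xi$ be as in \eqref{Phi-J}. We first
prove a product rule for $R$.

\begin{lemma}\label{Lem-Prod}
Let $M=M_0+\sum_k\int_0^\cdot G_k\,d\beta_k$, where $M_0\in L^2$ is deterministic
and the $G_k$ are predictable elements of $L^2(\Omega\times(0,T);L^2)$. Then $RM$
has paths in $\cals$, and
\begin{equation}\label{prod}
 d(RM)=ARM\,dt+\sum_kRG_k\,d\beta_k .
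\end{equation}
\end{lemma}

\begin{proof}
By stopping, we may assume that $M$ is bounded in $L^2$. Since $R$ is adapted,
$R(t)M(t)=\E[R(t)M(T)\,|\,\calf_t]$. Jensen's inequality and \eqref{R-bound} give
\[
 \E\int_0^T|R(t)M(t)|_{L^p}^p\,dt\le\E\int_0^T|R(t)M(T)|_{L^p}^p\,dt
 \le C\,\E|M(T)|_{L^2}^p .
\]
The paths of $RM$ are continuous in $L^2$. Adding Doob's inequality, we obtain
\begin{equation}\label{RM}
 \E\|RM\|_{\cals}^p\le C\,\E|M(T)|_{L^2}^p .
\end{equation}

Let $(\chi_j)$ be an orthonormal basis of the real space $L^2$, and let $\Pi_n$ be
the projection onto the first $n$ vectors. Each $R\chi_j$ is absolutely continuous
in $H^{-2}$, and each $(M,\chi_j)$ is a real martingale. So the ordinary product
rule gives \eqref{prod} for $\Pi_nM$.

By \eqref{RM} applied to $M-\Pi_nM$, we have $R\Pi_nM\to RM$ in
$L^p(\Omega;\cals)$. The operator $A$ is bounded from $\cals$ to
$L^1(0,T;H^{-2})$, uniformly in $\omega$. Finally, $R\Pi_nG_k\to RG_k$ in
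$L^2(\Omega\times(0,T);L^2)$. Hence every term passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-Back}]
Put $c_k=\mu_ke_k$, so that $\ol{c_k}=-c_k$ and $\sum_kc_k^2=-2\mu$. Substitute
\[
 Y=e^Wy,\qquad Z_k=e^W(z_k+c_ky).
\]
We have $h_1(X^u)=h_1(v)$ and $h_2(X^u)\ol Y=e^Wh_2(v)\ol y$. In It\^o's product
rule for $e^Wy$, the additional drift is
\[
 -\mu Y+\sum_kc_ke^Wz_k=\mu Y-\sum_k\ol{c_k}Z_k .
\]
Thus \eqref{equa-back} is equivalent, in the same class of solutions, to
\begin{equation}\label{equa-y}
 dy=\big(Ay+\gamma_1(v-\xi)\big)\,dt+\sum_kz_k\,d\beta_k,\qquad y(T)=\xi_T-v(T).
\end{equation}

\emph{Existence.} Define the square integrable martingale
\begin{equation}\label{def-M}
 M(t)=\E\big[R(T)^{-1}\big(\xi_T-v(T)-\pi(T)\big)\,\big|\,\calf_t\big].
\end{equation}
Apply the representation property to the coordinates $(M(T),\chi_j)$, and sum
using It\^o's isometry. This puts $M$ in the form required by Lemma
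\ref{Lem-Prod}. Therefore
\begin{equation}\label{sol-y}
 y=\pi+RM,\qquad z_k=RG_k
\end{equation}
solves \eqref{equa-y}. The required moments follow from \eqref{R-bound} and
Doob's inequality.

\emph{Uniqueness.} Let $(y,z)$ be any solution. The representation property makes
$\calf_0$ trivial, so $y(0)$ is deterministic. Put
$\wt M=y(0)+\sum_k\int_0^\cdot R^{-1}z_k\,d\beta_k$. By Lemma \ref{Lem-Prod},
almost every path of $y-\pi-R\wt M$ lies in $\cals$, solves
$\partial_t\phi=A\phi$, and starts at $0$. It vanishes by Lemma \ref{Lem-Lin}. The
terminal condition now gives $\wt M(T)=M(T)$. Hence $\wt M=M$, and $(y,z)$ is
given by \eqref{sol-y}.
\end{proof}

The function $\pi+R(\cdot)M(T)$ solves \eqref{equa-psi} pathwise, so it equals
$\psi$. Comparing with \eqref{sol-y}, we find
\begin{equation}\label{y-psi}
 e^{-W(t)}Y(t)=y(t)=\E[\psi(t)\,|\,\calf_t],\qquad t\in[0,T].
\end{equation}

\section{Proof of Theorem \ref{Thm-Control}}\label{Sec-Proof}

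We work on the Polish space
\[
 \Omega^*=\{b\in C([0,T];\R^N):b(0)=0\}\times\calk .
\]
Denote its coordinates by $(\beta,u)$, and let
$\calg_t=\sigma\big(\beta(s),\int_0^su\,dr:s\le t\big)$. Then $\calg_T$ is the
Borel $\sigma$-field. The left derivative of $\int_0^tu\,dr$, replaced by a fixed
point of $K$ where it does not exist, is a predictable version of $u$.

Let $\calp$ be the set of probability measures on $\Omega^*$ under which $\beta$
is a $(\calg_t)$-Brownian motion. Equivalently, $Q\in\calp$ if
\begin{equation}\label{def-P}
 \E_Q\Big[G\,\Big(e^{i\theta\cdot(\beta(t)-\beta(s))+\frac12|\theta|^2(t-s)}-1\Big)\Big]=0
\end{equation}
for all $s<t$, all $\theta\in\R^N$ and all bounded continuous
$\calg_s$-measurable $G$. The joint law of the Brownian motion and a control, on
any basis, belongs to $\calp$.

The original filtration is Brownian. So $\bbx_T$ is a Borel functional of $\beta$,
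and $\bbx$ is a predictable functional of $\beta$. This defines the targets, and
hence $\Xi=\Xi(\beta)$, on $\Omega^*$. Set
\[
 I(Q)=\E_QJ(\Xi(\beta),u),\qquad Q\in\calp .
\]

\begin{lemma}\label{Lem-Exist}
The functional $I$ attains its minimum at an extreme point of $\calp$.
\end{lemma}

\begin{proof}
By \eqref{def-P}, the nonempty set $\calp$ is convex and weakly closed. It is
tight, because the first marginal is always Wiener measure and $\calk$ is compact.
So $\calp$ is compact.

If $\Xi$ is a bounded continuous function of $\beta$, then $I$ is lower
semicontinuous, because $J$ is. A general $\Xi$ is a limit of such functions in
mean square under Wiener measure. By \eqref{J-bound}, the corresponding
functionals converge to $I$ uniformly on $\calp$. Thus $I$ is finite, affine and
lower semicontinuous.

Its minimizers therefore form a nonempty compact face of $\calp$. By the
Krein--Milman theorem this face has an extreme point, which is also extreme in
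$\calp$.
\end{proof}

\begin{lemma}\label{Lem-Value}
We have $\min_{\calp}I=\inf_{\calu_{ad}}\Phi$.
\end{lemma}

\begin{proof}
The inequality $\le$ follows from \eqref{Phi-J}. For the converse, fix
$Q\in\calp$. Let $t_k=kT/n$, and let $K_n\subset K$ be a finite $\frac1n$-net.
Fix $a_0\in K_n$. For $1\le k<n$, let $a_k$ be the first point of $K_n$ nearest to
the mean of $u$ over $[t_{k-1},t_k]$. Each $a_k$ is $\calg_{t_k}$-measurable, and
$u^n=\sum_ka_k1_{[t_k,t_{k+1})}$ converges to $u$ in the norm of $L^2(0,T)$ at
every point of $\Omega^*$. By dominated convergence, $\E_QJ(\Xi,u^n)\to I(Q)$. It
remains to prove that $\E_QJ(\Xi,u^n)\ge\inf\Phi$.

Let $\calf^\beta_t=\sigma(\beta(s):s\le t)$. For deterministic
$b_0,\dots,b_{n-1}\in K_n$, define integrable functions of $\beta$ by backward
induction:
\begin{align*}
 J_n(b_0,\dots,b_{n-1})&=J\Big(\Xi,\sum_kb_k1_{[t_k,t_{k+1})}\Big),\\
 J_k(b_0,\dots,b_{k-1})&=\min_{b\in K_n}
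 \E_Q\big[J_{k+1}(b_0,\dots,b_{k-1},b)\,\big|\,\calf^\beta_{t_k}\big].
\end{align*}
The increments of $\beta$ after $t_k$ are independent of $\calg_{t_k}$. So these
conditional expectations are unchanged if $\calf^\beta_{t_k}$ is replaced by
$\calg_{t_k}$. Since $a_0,\dots,a_k$ are $\calg_{t_k}$-measurable and take
finitely many values,
\[
 \E_QJ_{k+1}(a_0,\dots,a_k)\ge\E_QJ_k(a_0,\dots,a_{k-1}).
\]
Thus $\E_QJ(\Xi,u^n)\ge J_0$, and $J_0$ is a constant.

Choosing the first minimizer $b$ at each step instead turns all these inequalities
into equalities. The resulting step control is a nonanticipating Borel functional
of $\beta$. It therefore defines $\widehat u\in\calu_{ad}$ with
$\Phi(\widehat u)=J_0$.
\end{proof}

\begin{lemma}[after Jacod and Yor \cite{JY77}]\label{Lem-Rep}
Let $Q$ be an extreme point of $\calp$. Then $(\Omega^*,Q)$, with the usual
augmentation of $(\calg_t)$ and the Brownian motion $\beta$, is a basis with the
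representation property.
\end{lemma}

The proof is given in the Appendix.

\begin{proof}[Proof of Theorem \ref{Thm-Control}]
Let $\bbp^*$ be the extreme minimizer from Lemma \ref{Lem-Exist}. Let
$(\calf^*_t)$ be the usual augmentation of $(\calg_t)$, and put
$\calf^*=\calf_T^*$. Let $(\beta^*,u^*)$ be the coordinates, let $\bbx_T^*,\bbx^*$
be the target functionals evaluated at $\beta^*$, and let $X^*$ be given by
Theorem \ref{Thm-X}. This system is admissible, and its cost is $I(\bbp^*)$. So
\eqref{value} follows from Lemma \ref{Lem-Value}.

By Lemma \ref{Lem-Rep} and Theorem \ref{Thm-Back}, the backward equation has a
unique solution $(Y^*,Z^*)$. With $v=v^{u^*}$ and $y$ as in \eqref{y-psi}, define
the continuous adapted processes
\[
 g=\frac1{\gamma_2}\Im\int VX^*\ol{Y^*}\,dx=\frac1{\gamma_2}\Im\int Vv\ol y\,dx,
 \qquad w=P_K(g).
\]
For $0<\ve<1$, the process $u^*+\ve(w-u^*)$ is a control on this basis. Its joint
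law with $\beta^*$ lies in $\calp$, so its cost is at least $I(\bbp^*)$. Take
expectations in Proposition \ref{Prop-Deriv}, divide by $\ve$, and let $\ve\to0$.
Since $w$, $u^*$ and $v$ are adapted, \eqref{y-psi} allows us to replace $\psi$ by
$y$. We obtain
\[
 \E^*\int_0^T(u^*-g)\cdot(w-u^*)\,dt\ge0 .
\]
On the other hand, the projection satisfies $(w-g)\cdot(w-u^*)\le0$, that is,
\[
 (u^*-g)\cdot(w-u^*)\le-|w-u^*|^2 .
\]
Hence $u^*=w$ almost everywhere on $\Omega^*\times(0,T)$. Replacing $u^*$ by its
continuous version $w$ changes neither $X^*$, nor $(Y^*,Z^*)$, nor the cost. Then
\eqref{char} holds for all $t\in[0,T]$, almost surely.
\end{proof}

\section{Appendix}\label{Sec-App}

\begin{proof}[Proof of Lemma \ref{Lem-Rep}]
We follow the classical argument; see \cite{JY77} and \cite[Chapter V, \S4]{RY99}.
Write $(\calf_t^*)$ for the augmented filtration, for which $\beta$ is still a
Brownian motion. Let $\calh\subset L^2(Q)$ consist of the real variables
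$c+\int_0^TH\cdot d\beta$, with $c$ constant and $H$ predictable and square
integrable. It is a closed subspace, stable under conditioning at stopping times.
We must show that $\calh=L^2(Q)$.

\emph{Step 1: a bounded $\zeta$ orthogonal to $\calh$ vanishes.}
We may assume that $\zeta$ is Borel and $|\zeta|\le1$. Since $1\in\calh$, the
measures $Q_\pm=(1\pm\zeta)Q$ are probabilities. By It\^o's formula, the real and
imaginary parts of the variable in \eqref{def-P} belong to $\calh$. Hence
$Q_\pm\in\calp$. As $Q=\frac12(Q_++Q_-)$ is extreme, $\zeta=0$.

\emph{Step 2: martingales are continuous, with constant initial value.}
By Step 1 and the Hahn--Banach theorem, $\calh$ is dense in $L^1(Q)$. For
$\zeta\in\calh$, the martingale $\E_Q[\zeta\,|\,\calf_t^*]$ is continuous and
starts at $\E_Q\zeta$. By Doob's maximal inequality, the same is true for every
$\zeta\in L^1(Q)$.

\emph{Step 3: conclusion.}
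Let $\zeta\in L^2(Q)$ be orthogonal to $\calh$. Put
$\zeta_t=\E_Q[\zeta\,|\,\calf_t^*]$ and $\tau_n=\inf\{t:|\zeta_t|\ge n\}\wedge T$.
By Step 2, $|\zeta_{\tau_n}|\le n$. For $\eta\in\calh$,
\[
 \E_Q[\zeta_{\tau_n}\eta]=\E_Q\big[\zeta\,\E_Q[\eta\,|\,\calf^*_{\tau_n}]\big]=0 .
\]
Step 1 gives $\zeta_{\tau_n}=0$. Letting $n\to\infty$, we get $\zeta=0$.
\end{proof}

\end{document}
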